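\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\begin{document}

\title{Uncountably many groups with the same finite images: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

How many finitely generated residually finite groups can have the same finite
images? Such groups have the same finite images exactly when their profinite
completions are isomorphic \cite{DFPR}, and the isomorphism classes that share
a given completion form a \emph{genus} \cite{GZ}. Pickel showed that nilpotent
groups have finite genus \cite{P1}, and that metabelian groups need not
\cite{P2}. Uncountable genera were found by Pyber \cite{P} and by Nekrashevych
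\cite{N}; for later examples see \cite{KS} and \cite{V}.

The main theorem of Nikolov and Segal \cite{NS} states that a genus can contain
$2^{\aleph_0}$ four-generator \emph{soluble} groups of derived length $4$, and
they ask whether derived length $3$ is possible. In \S 1 we give a short proof
that works for every derived length $d\geq3$, and so answers their question as
well. The bound $3$ is sharp, since the finitely generated metabelian groups
fall into countably many isomorphism classes \cite{H}.

The argument of \cite{NS} compares the annihilators of certain elements in
infinite products of permutation modules of distinct characteristics. Here we
take a wreath product, impose one commutator relation for each member of a set
$S$ of integers, and pass to the largest residually finite quotient. The finite
images depend only on the reductions of $S$ modulo integers, and on these only
up to translation. Sums of signed powers of $3$ provide enough suitable sets.

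We keep two ideas from \cite{NS}: matching finite images by conjugating a
generator, and the way of counting isomorphism classes. Relations indexed by
sets of integers are a classical device \cite{H}. Their link with residual
finiteness, through the congruence classes that the set meets, appears in
Dyson's doubles of the lamplighter group \cite{D}; see also \cite{R}.

One point in the statement needs care. The groups of \cite{NS} are said to be
quotients of $\mathbb{Z}\wr(C_2\wr C_2\wr C_\infty)$, and we prove this with
\emph{regular} wreath products. With the permutational product used in
\cite{NS}, no residually finite quotient has derived length $4$. In that case
we obtain derived length $3$, the largest possible; see the remark at the end
of \S 1.

A second theorem of \cite{NS} concerns \emph{branch groups}. We give a direct
proof of it in \S 2. Neither proof depends on any of the results cited above.

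\section{Soluble groups}

Let $G_1=\langle t\rangle$ be infinite cyclic, and let $G_{n+1}=C_2\wr G_n$ be
the restricted regular wreath product. Fix $d\geq3$ and put
\[
G=G_{d-1},\qquad E=\mathbb{Z}\wr G.
\]
Thus $E$ is a $d$-generator soluble group of derived length at most $d$. We
shall prove

\begin{proposition}
\label{key}The group $E$ has $2^{\aleph_0}$ distinct normal subgroups
$K_\lambda$ such that the groups $\Gamma_\lambda=E/K_\lambda$ are residually
finite, have derived length $d$, and all have the same finite images.
\end{proposition}

A finitely generated group has only countably many homomorphisms to a given
countable group. So each isomorphism class contains $\Gamma_\lambda$ for only
countably many $\lambda$, and we obtain

\begin{theorem}
\label{main}For each $d\geq3$ there are $2^{\aleph_0}$ pairwise non-isomorphic
$d$-generator residually finite soluble groups of derived length exactly $d$
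with the same finite images. All are quotients of $\mathbb{Z}\wr G_{d-1}$,
which for $d=4$ is $\mathbb{Z}\wr(C_2\wr(C_2\wr C_\infty))$.
\end{theorem}

Maps act on the right. We use the defining property of a regular wreath product
$\langle c\rangle\wr H$:

\begin{quote}
$(\ast)$ A homomorphism $\phi:H\rightarrow F$ extends to
$\langle c\rangle\wr H$ with $c\mapsto y$, provided that the conjugates of $y$
under $H\phi$ commute and, if $c$ has finite order $l$, that $y^{l}=1$.
\end{quote}

Let $a$ generate the factor $C_2$ of $G_2=C_2\wr\langle t\rangle\leq G$, let
$u$ generate the factor $\mathbb{Z}$ of $E$, and put
\[
a_i=a^{t^i},\qquad r_i=[u,a_i]\qquad(i\in\mathbb{Z}).
\]
Let $Y$ be the set of all sequences $\lambda=(\lambda_n)_{n\geq0}$ with
$\lambda_n=\pm1$. For $\lambda\in Y$ put
\[
S_\lambda=\Big\{\sum_{n\in I}\lambda_n3^n\ \Big|\ I\text{ a finite subset of }
\{0,1,2,\ldots\}\Big\}\subseteq\mathbb{Z}.
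\]
We define $K_\lambda$ to be the intersection of all normal subgroups of finite
index in $E$ that contain $\{r_i\mid i\in S_\lambda\}$. Then
$\Gamma_\lambda=E/K_\lambda$ is residually finite by definition, and a
homomorphism from $E$ to a finite group factors through $\Gamma_\lambda$ if and
only if it kills $r_i$ for all $i\in S_\lambda$.

\begin{lemma}
\label{sets}Let $\lambda,\mu\in Y$.

\emph{(i)} Every finite subset of $S_\mu$ lies in a translate of $S_\lambda$.

\emph{(ii)} If $\lambda_n\neq\mu_n$, then no element of $S_\lambda$ is
congruent to $\mu_n3^n$ modulo $3^{n+1}$.
\end{lemma}

\begin{proof}
(i) The subset lies in the sumset $\sum_{n\leq N}\{0,\mu_n3^n\}$ for some $N$.
This is a translate of $\sum_{n\leq N}\{0,\lambda_n3^n\}\subseteq S_\lambda$,
because $\{0,-3^n\}$ is a translate of $\{0,3^n\}$.

(ii) An element of $S_\lambda$ that is divisible by $3^n$ has no terms of index
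less than $n$. So it is congruent to $0$ or to $\lambda_n3^n$ modulo $3^{n+1}$.
\end{proof}

\begin{lemma}
\label{images}For $\lambda,\mu\in Y$, every finite image $F$ of
$\Gamma_\lambda$ is an image of $\Gamma_\mu$.
\end{lemma}

\begin{proof}
Let $\phi:E\rightarrow F$ be an epimorphism that kills $r_i$ for all
$i\in S_\lambda$, and let $m$ be the order of $t\phi$. Then $r_i\phi$ depends
only on $i$ modulo $m$. Lemma \ref{sets}(i), applied to a finite set of
representatives for $S_\mu$ modulo $m$, gives an integer $k$ with
\[
S_\mu\subseteq k+S_\lambda+m\mathbb{Z}.
\]
By $(\ast)$ there is a homomorphism $\psi:E\rightarrow F$ that agrees with
$\phi$ on $G$ and sends $u$ to $(u^{t^k})\phi$. It is onto, since $G$ and
$u^{t^k}$ generate $E$. For $i\in S_\mu$ we have
\[
r_i\psi=[u^{t^k},a_i]\phi=\big((r_{i-k})^{t^k}\big)\phi=1,
\]
so $\psi$ factors through $\Gamma_\mu$.
\end{proof}

\begin{lemma}
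\label{test}For any integers $m\geq2$ and $j$, there is an epimorphism $\theta$
from $E$ onto a finite group of derived length $d$ such that
\[
r_i\theta\neq1\ \Longleftrightarrow\ i\equiv j\pmod m.
\]
\end{lemma}

\begin{proof}
Let $Q_1=C_m$ act on $X_1=\mathbb{Z}/m\mathbb{Z}$ by translation. Let
$Q_{n+1}=C_2\wr Q_n$ be the permutational wreath product over $X_n$; it acts
transitively on $X_{n+1}=X_n\times\{0,1\}$. Send $t$ to translation by $1$. By
$(\ast)$ we can extend this, one step at a time, to epimorphisms
$G_n\rightarrow Q_n$ for $n<d$ and finally to $\theta:E\rightarrow Q_d$. At
each step the new generator goes to the involution of the base group supported
at a single point, which we are free to choose. For $a$ choose $0\in X_1$, and
for $u$ choose a point $x\in X_{d-1}$ with first coordinate $j$.

Now $a_i$ moves exactly those points of $X_{d-1}$ whose first coordinate is $i$
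modulo $m$. Since $u\theta$ commutes with $a_i\theta$ if and only if $a_i$
fixes $x$, the stated equivalence follows.

For a finite soluble group $P$ and $l\geq2$, the derived group of $P\wr C_l$
lies in the base group and projects onto $P$. So the derived length of
$P\wr C_l$ is one more than that of $P$. As permutational wreath products are
associative, $Q_d=(\cdots(C_2\wr C_2)\cdots\wr C_2)\wr C_m$ has derived
length $d$.
\end{proof}

\bigskip

Now let $\lambda\neq\mu$ in $Y$, say $\lambda_n\neq\mu_n$, and apply Lemma
\ref{test} with $m=3^{n+1}$ and $j=\mu_n3^n\in S_\mu$. By Lemma \ref{sets}(ii),
$\theta$ factors through $\Gamma_\lambda$. Hence $\Gamma_\lambda$ has derived
length $d$, and $r_j\in K_\mu\setminus K_\lambda$. Together with Lemma
\ref{images}, this proves Proposition \ref{key} and Theorem \ref{main}.

\bigskip

\noindent\textbf{Remark.} In \cite{NS} the symbol $C_2\wr C_2\wr C_\infty$
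denotes the permutational product $L=D\wr\langle t\rangle$, where
$D=C_2\wr C_2$ is dihedral of order $8$. In a finite image of $L$, some power
$t^m$ with $m\geq1$ becomes trivial. Then $D$ has the same image as $D^{t^m}$,
with which it commutes, so the base group has abelian image (this is
Gruenberg's argument \cite{G}). Thus every finite image of $L$ is metabelian.

It follows that $L$ is not residually finite, contrary to the assertion in
\cite[\S 1]{NS}, and neither are the split extensions by $L$ constructed there.
It also follows that every residually finite quotient of $\mathbb{Z}\wr L$ has
derived length at most $3$. So for this reading the theorem can hold only with
`derived length at most $4$'. In that form it follows from the case $d=3$ of
Theorem \ref{main}, because $L$ maps onto $G_2$ and hence $\mathbb{Z}\wr L$
maps onto $\mathbb{Z}\wr G_2$.

\section{Branch groups}

In this section all wreath products are permutational. Let $A=\mathrm{Alt}(5)$,
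let $W_n=A\wr\cdots\wr A$ ($n$ factors) act on $5^n$ points, and let
$W=\varprojlim W_n$. Then $W=W\wr A$. We regard $A$ as the top group and write
elements of the base group as $5$-tuples.

The groups below are essentially those of \cite[\S 2]{NS}, and the use of
perfect groups to find their completions is due to P.~M.~Neumann \cite{Ne} and
Segal \cite{S}. Our change is to replace the analysis of automorphisms of $W$
in \cite{NS} by the counting argument of \S 1.

Let $P=A\times A$, with projections $\pi_1,\pi_{-1}:P\rightarrow A$. The
elements $\alpha=(123)$ and $\beta=(12345)$ generate $A$ and have coprime
orders, so $(\alpha,\beta)$ and $(\beta,\alpha)$ generate $P$. Thus the free
product $B=A\ast P$ is a perfect $4$-generator group. For $\lambda\in Y$ write
$\lambda'=(\lambda_1,\lambda_2,\ldots)$. Define homomorphisms
$f_\lambda:B\rightarrow W$, equal to the inclusion on $A$, by the recursion
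\[
pf_\lambda=(pf_{\lambda'},\,p\pi_{\lambda_0},\,1,1,1)\qquad(p\in P).
\]
The groups $\Delta_\lambda=Bf_\lambda$ are perfect, and they are residually
finite since $W$ is.

\begin{lemma}
\label{lift}For each $g\in B$ there exists $\tilde g\in B$ such that
$\tilde gf_\lambda=(gf_{\lambda'},1,1,1,1)$ for all $\lambda\in Y$.
\end{lemma}

\begin{proof}
The elements $g$ for which $\tilde g$ exists form a subgroup. If $g=[p,q]$ with
$p,q\in P$, take $\tilde g=[p,q^{(234)}]$. As $P$ is perfect, the subgroup
contains $P$. For $p\in P$ we now have
\begin{equation}
(\tilde p^{-1}p)f_\lambda=(1,p\pi_{\lambda_0},1,1,1).\label{second}
\end{equation}
Given $g\in A$, put $p=(g,g)$ and let $\tilde g$ be the conjugate of
$\tilde p^{-1}p$ by an element of $A$ that sends $2$ to $1$. So the subgroup
also contains $A$.
\end{proof}

\begin{theorem}
The groups $\Delta_\lambda$ fall into $2^{\aleph_0}$ isomorphism classes, and
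each is a $4$-generator residually finite group with profinite completion $W$.
\end{theorem}

\begin{proof}
The kernel of $f_\lambda$ determines $\ker\pi_{\lambda_0}$, and hence
$\lambda_0$, by (\ref{second}). It determines $\ker f_{\lambda'}$ by Lemma
\ref{lift}. By induction it determines $\lambda$, and counting as in \S 1 gives
$2^{\aleph_0}$ isomorphism classes.

Lemma \ref{lift} and the transitivity of $A$ show that
$\Delta_\lambda=\Delta_{\lambda'}\wr A$. So for each $n$ we have
$\Delta_\lambda=\Delta_\nu\wr W_n$, where
$\nu=(\lambda_n,\lambda_{n+1},\ldots)$. Let $N$ be a normal subgroup of finite
index in $\Delta_\lambda$, and choose $n$ with $|W_n|>|\Delta_\lambda:N|$. Then
$N$ contains a nontrivial element of $W_n$. Two distinct coordinate copies of
$\Delta_\nu$ therefore have the same image modulo $N$. This image is both
abelian and perfect, so it is trivial, and by transitivity $N$ contains the
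whole base group. Thus every finite quotient of $\Delta_\lambda$ factors through
one of the natural epimorphisms $\Delta_\lambda\rightarrow W_n$, and
$\widehat{\Delta_\lambda}\cong\varprojlim W_n=W$.
\end{proof}

\end{document}
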